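\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[A short proof of the phase transition in excitable media]{A short proof of the phase transition \\ in one-dimensional excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguirre, Lyu and Sivakoff showed that the $\kappa$-color cyclic cellular automaton (CCA) and firefly cellular automaton (FCA) on $\Z$, started from uniformly random colors, have three phases as the interaction range $r$ grows: fixation, clustering, and excitation at a linear rate. We give a short, self-contained proof of their theorem. It rests on one local fact: two neighbors whose colors are close at a moment when one of them fires stay close forever. The proof needs no particle system, no persistence estimates and no classification of defects. It also shows that every site of the FCA is eventually $(\kappa+1)$-periodic for all $\kappa/2<r<\kappa-1$, which was known for $r=\lfloor\kappa/2\rfloor+1$.
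\end{abstract}

\maketitle

\section{Introduction}

In an excitable medium, a unit that has been triggered by a neighbor can go on to trigger others, so that activity travels in waves. Two of the simplest discrete models are the \emph{cyclic cellular automaton} (CCA) \cite{BG,F90}, in which $\kappa$ species prey on one another cyclically, and the \emph{firefly cellular automaton} (FCA) \cite{L15}, in which oscillators of period $\kappa$ are delayed by the flashes of their neighbors. Aguirre, Lyu and Sivakoff \cite{ALS} gave both models an interaction range $r$ and described how their behavior on $\Z$ depends on it. We reprove their main theorem.

Fix integers $\kappa\ge3$ and $1\le r\le\kappa-1$, and write $m=\lfloor\kappa/2\rfloor$. The state at time $t\ge 0$ is a coloring $\xi_t:\Z\to\Z_\kappa$, and $\xi_0$ has the uniform product law $\P$. A site $x$ is \emph{excited} by a neighbor $y$ at time $t$ if
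\begin{align*}
\text{(CCA)}\qquad &\xi_t(y)-\xi_t(x)\in\{1,\dots,r\} \pmod\kappa,\\
\text{(FCA)}\qquad &\xi_t(y)=0\ \text{ and }\ \xi_t(x)\in\{1,\dots,r\}.
\end{align*}
Let $a_t(x)$ be $1$ if some neighbor excites $x$ at time $t$, and $0$ otherwise. The dynamics are
\[
\text{(CCA)}\quad \xi_{t+1}(x)=\xi_t(x)+a_t(x),\qquad\quad
\text{(FCA)}\quad \xi_{t+1}(x)=\xi_t(x)+1-a_t(x).
\]

Let $\cE_t(x)=\sum_{s=0}^{t-1}a_s(x)$ count the excitations of $x$. A site \emph{fixates} if $\cE_\infty(x)<\infty$. The system \emph{fluctuates} if almost surely no site fixates, and it \emph{clusters} if $\P(\xi_t(x)\ne\xi_t(y))\to0$ for all $x,y$. By translation invariance and a union bound, clustering is equivalent to $p_t\to0$, where
\[
p_t:=\P(\xi_t(0)\ne\xi_t(1)).
\]
A site $x$ is \emph{eventually $k$-periodic} if $\xi_{t+k}(x)=\xi_t(x)$ for all large $t$.

When $r$ is small, some edges never carry an excitation, and they cut the line into finite pieces. When $r$ is large, some edges carry excitations back and forth forever, and they drive the whole line. At the critical range there are no edges of either kind.

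\begin{theorem}[The three phases]\label{thm:main}
Let $\xi_t$ be the $\kappa$-color CCA or FCA on $\Z$ with range $r$, started from the uniform product measure.
\begin{description}
\item[(i)] \textup{(Undercoupled regime)} If $r<\lfloor\frac{2-\sqrt2}{4}\kappa\rfloor$, then almost surely every site fixates, and the system does not cluster.
\item[(ii)] \textup{(Critical regime)} Let $r=\lfloor\frac{\kappa-1}{2}\rfloor$ for CCA and $r=\lfloor\kappa/2\rfloor$ for FCA. Then the system fluctuates and clusters. Except for CCA with $\kappa$ even, $p_t=\Theta(t^{-1/2})$.
\item[(iii)] \textup{(Overcoupled regime)} In the following cases the system fluctuates, and $\cE_t(x)/t$ has a positive limit almost surely.
\begin{description}
\item[(a)] For CCA with $\kappa/2\le r\le\kappa-1$, almost surely every site is excited at all sufficiently large times.
\item[(b)] For FCA with $\lfloor\kappa/2\rfloor<r<\kappa-1$, almost surely every site $x$ is eventually $(\kappa+1)$-periodic, is not eventually $\kappa$- or $(\kappa+2)$-periodic, and satisfies $\cE_t(x)/t\to1/(\kappa+1)$.
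\end{description}
\end{description}
\end{theorem}

This contains \cite[Thm.~1]{ALS}. (We have left out $r=0$, where nothing is ever excited and (i) is trivial.) Part (iii)(b) is stronger than the original, which gives $(\kappa+1)$-periodicity of every site when $r=\lfloor\kappa/2\rfloor+1$, and of a positive density of sites for larger $r$.

Beyond elementary probability, the proof uses only Birkhoff's ergodic theorem for functions of an i.i.d.\ sequence and Doob's inequality $\E\max_{k\le n}M_k^2\le4\,\E M_n^2$ for martingales.

\subsection{Related work and discussion}
To our knowledge, \cite{ALS} contains the only earlier proof of the full theorem. It encodes the dynamics by labeled arrows that queue, annihilate and flip. We compare the two proofs and record what we borrow.

\subsubsection{Fixation and edge weights}
Proving fixation by weighing active edges against blocked ones goes back to Bramson and Griffeath \cite{BG} and Fisch \cite{F90}; see also Lanchier and Scarlatos \cite{LS14}. Our weight at time $0$ is, up to sign, that of \cite{ALS}. We let it evolve in time and observe that its mean cannot increase, which removes the need to trace arrows to their sources. Particle densities are known to be monotone in related systems \cite{HS,FL}.

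\subsubsection{Clustering and heights}
The rate $t^{-1/2}$ for three colors is due to Fisch \cite{F92} for CCA and to Lyu and Sivakoff \cite{LS19} for FCA. Clustering of the four-color CCA with $r=1$ is proved by Hellouin de Menibus and Sablik \cite{HS}. For general $\kappa$, the rate is obtained in \cite{ALS} from bounds on arrow speeds, mass transport, and the persistence theorem of \cite{LS19} for Markov additive processes.

We work instead with an integer-valued height function. Such functions are familiar from ballistic annihilation \cite{KS,BF}. Ours is a version of the tournament expansion of Gravner, Lyu and Sivakoff \cite{GLS}, which is used in \cite{ALS} to compare the excitation count with the maximum of a walk, as in \eqref{eq:max} below. Our observation is that this one inequality also yields both bounds on $p_t$, given the monotonicity above and the diffusive spread of the walk. The color symmetry argument in Proposition~\ref{prop:nodefect}(b) is taken from \cite{ALS}.

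\subsubsection{Locked edges and defects}
The FCA is handled in \cite{ALS} by running the local dynamics backward, once to exclude late flips and again to list and eliminate the histories of defects. One forward induction, Lemma~\ref{lem:lock}, replaces both. It is in the spirit of Lyu's width and branch width lemmas \cite{L15}, but it applies to any edge of $\Z$, whatever happens around it.

\subsubsection{Periodic objects}
The short argument for the overcoupled CCA is that of \cite{ALS}, based on the stable periodic objects of Fisch, Gravner and Griffeath \cite{FGG}. For the FCA we follow \cite{ALS} in starting from a finite pattern that forces period $\kappa+1$, with $00rr$ in place of their $rrr0rrr$. A maximum principle for firing times then carries this period to every site.

\subsection{Organization}
Section~\ref{sec:heights} introduces locked edges, heights, edge weights and firing times. Sections~\ref{sec:under}, \ref{sec:crit} and \ref{sec:over} prove parts (i), (ii) and (iii) of Theorem~\ref{thm:main}.

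\section{Height dynamics for CCA/FCA}\label{sec:heights}

In this section we assume $r<\kappa/2$ for CCA and $r\le\kappa-2$ for FCA. This covers all of Theorem~\ref{thm:main} except (iii)(a). Put
\[
q=\min\{r,\kappa-1-r\},\qquad\text{so that}\qquad 1\le q\le r<\kappa-q\quad\text{and}\quad 2q<\kappa.
\]

\subsection{Locked edges and heights}
Say that a CCA site \emph{fires} at every time, and that an FCA site fires when its color is $0$. Define the \emph{phase} $\phi_t(x)\in\Z_\kappa$ as $\xi_t(x)$ for CCA and as $t-\xi_t(x)$ for FCA. In both models $\phi_{t+1}=\phi_t+a_t$, and
\[
\text{$y$ excites its neighbor $x$}\iff\text{$y$ fires and }\phi_t(y)-\phi_t(x)\in\{1,\dots,r\}.
\]
For an edge $e$, let $D_t(e)\in\{0,\dots,m\}$ be the distance in the cycle $\Z_\kappa$ between the phases of its endpoints. It is also the distance between their colors.

\begin{lemma}\label{lem:once}
In the FCA, each neighbor excites $x$ at most once between consecutive firings of $x$, and at most once before the first. In particular, $x$ fires at least once in any $\kappa+2$ consecutive times.
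\end{lemma}

\begin{proof}
The firings of any site are at least $\kappa$ apart. Suppose $y$ excites $x$ at time $s$. At the times $s+1,\dots,s+\kappa-1$ the site $y$ does not fire, and the other neighbor of $x$ fires at most once. So $x$ advances at least $\kappa-2$ times. By time $s+\kappa$ it has reached the color $\kappa-1>r$, from which it fires without further excitation.
\end{proof}

\begin{define}
An edge $e$ \emph{locks} at the first time $t$ at which $D_t(e)\le q$ and an endpoint of $e$ fires. It is \emph{locked} at that time and all later times. An edge that never locks is a \emph{defect}.
\end{define}

Lift $\phi_0$ to a function $h_0:\Z\to\Z$, and define the \emph{height}
\[
h_t(x)=h_0(x)+\cE_t(x)\equiv\phi_t(x)\pmod\kappa .
\]
We are free to change the increment of $h_0$ along each edge by a multiple of $\kappa$. If $\{x,y\}$ locks at time $s$, we choose the increment so that $|h_s(y)-h_s(x)|\le q$. There is exactly one such choice, since $2q<\kappa$. On a defect any choice will do.

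\begin{lemma}[Locking]\label{lem:lock}
If $\{x,y\}$ is locked at time $t$, then $|h_t(y)-h_t(x)|\le q$, and $y$ excites $x$ at time $t$ if and only if $y$ fires and $h_t(y)>h_t(x)$.
\end{lemma}

\begin{proof}
Write $\delta_t=h_t(y)-h_t(x)$. Since $q\le r<\kappa-q$, the bound $|\delta_t|\le q$ implies the second assertion at time $t$. Suppose that $|\delta_t|\le q$ and that an endpoint, say $y$, fires at time $t$. Let $t'>t$ be the next time at which an endpoint fires. By induction it suffices to show that $|\delta|\le q$ up to and including time $t'$.

For CCA we have $t'=t+1$. If $\delta_t=0$, then $|\delta_{t+1}|\le1$. Otherwise the lower endpoint is excited, so $|\delta_{t+1}|\le|\delta_t|$.

For FCA, $y$ is not excited at time $t$. Strictly between $t$ and $t'$, each endpoint can be excited only by its other neighbor, hence at most once by Lemma~\ref{lem:once}. If $\delta_t\ge0$, then $\delta_{t+1}=\max\{\delta_t-1,0\}\in[0,q-1]$, so $\delta$ stays in $[-1,q]$. If $\delta_t<0$, then $x$ has color $\kappa+\delta_t>r$ and is not excited before it fires, so $\delta$ stays in $[\delta_t,\delta_t+1]$.
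\end{proof}

\begin{lemma}[Defects]\label{lem:defect}\leavevmode
\begin{description}
\item[(a)] If $2r<\kappa$, then excitations cross only locked edges.
\item[(b)] Consider the FCA with $2r\ge\kappa$. Whenever one endpoint of a defect fires, the other has a color in $[\kappa-r,r]$ and so is excited. The two endpoints fire alternately.
\end{description}
\end{lemma}

\begin{proof}
In (a), an excitation across $e$ requires a firing endpoint and $D_t(e)\le r=q$. In (b), we have $q=\kappa-1-r$, and the colors at distance more than $q$ from $0$ form the interval $[\kappa-r,r]$. So the endpoints never fire together, and by Lemma~\ref{lem:once} neither fires twice without the other firing in between.
\end{proof}

\subsection{Edge weights}
For an integer $\rho\ge r$, give the edge $e$ the weight
\[
W^\rho_t(e)=\begin{cases}D_t(e)&\text{if $D_s(e)\le\rho$ for some $s\le t$},\\ 2\rho-D_t(e)&\text{otherwise}.\end{cases}
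\]
We will use $\rho=r$ for fixation, and $\rho=m$, for which $W^m_t=D_t$, for clustering.

\begin{lemma}\label{lem:weight}
If $2r\le\kappa$, then $\E W^\rho_t(e)$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
Fix $t$. For an edge $e=\{x,y\}$, put $\sigma(x,e)=-1$ if $y$ excites $x$ at time $t$, and $\sigma(x,e)=a_t(x)$ otherwise. We claim that
\begin{equation}\label{eq:weight}
W^\rho_{t+1}(e)-W^\rho_t(e)\le\sigma(x,e)+\sigma(y,e).
\end{equation}
Suppose $y$ excites $x$. Then $x$ does not excite $y$: for CCA because $2r<\kappa$, and for FCA because $y$ has color $0$. Also $D_t(e)\le r\le\rho$ and $D_{t+1}(e)=D_t(e)-1+a_t(y)$, so \eqref{eq:weight} is an equality.

Suppose neither endpoint excites the other. The distance $D(e)$ changes by at most $|a_t(x)-a_t(y)|\le1$, and the two formulas for the weight agree at $D=\rho$. So the weight also changes by at most $|a_t(x)-a_t(y)|$, and \eqref{eq:weight} holds.

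The two values of $\sigma(x,\cdot)$ at any site $x$ have sum at most $0$. By translation invariance, the right side of \eqref{eq:weight} therefore has mean at most $0$.
\end{proof}

\subsection{Firing times for FCA}
For FCA, the integer $t-h_t(x)$ is a lift of the color of $x$. It increases by $0$ or $1$ at each step, tends to infinity, and never pauses at a multiple of $\kappa$. Let $T_n(x)$ be the time at which it equals $n\kappa$; this is defined for all $n\ge-h_0(x)/\kappa$. Call $[T_n(x),T_{n+1}(x))$ the $n$th \emph{cycle} of $x$, and put
\[
\tau_n(x)=T_n(x)-n(\kappa+1).
\]
By Lemma~\ref{lem:once},
\begin{equation}\label{eq:tau}
\tau_{n+1}(x)-\tau_n(x)=\#\{\text{times in its $n$th cycle at which $x$ is excited}\}-1\in\{-1,0,1\}.
\end{equation}

\begin{lemma}[Maximum principle for firing times]\label{lem:tau}
Suppose $\{x,y\}$ is locked at the times $T_n(x)$ and $T_n(y)$. Then $y$ excites $x$ during the $n$th cycle of $x$ if and only if $\tau_n(y)>\tau_n(x)$, in which case it does so at time $T_n(y)$. Moreover,
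\[
\max\{\tau_{n+1}(x),\tau_{n+1}(y)\}\le\max\{\tau_n(x),\tau_n(y)\}.
\]
\end{lemma}

\begin{proof}
Let $t=T_k(y)$ be a firing time of $y$ at which the edge is locked. The lifted color of $x$ is then $k\kappa+\delta$, where $\delta=h_t(y)-h_t(x)\in[-q,q]$. By Lemma~\ref{lem:lock}, $y$ excites $x$ exactly when $\delta>0$, that is, when the lifted color of $x$ has already passed $k\kappa$. In that case $x$ is in its $k$th cycle. This proves the first assertion.

An endpoint at which $\tau_n$ attains the maximum is thus not excited across the edge in its $n$th cycle, so by \eqref{eq:tau} its $\tau$ does not increase. An endpoint below the maximum gains at most $1$.
\end{proof}

\section{The undercoupled regime}\label{sec:under}

\begin{lemma}\label{lem:fix}
Suppose that $2r<\kappa$ and that a given edge is a defect with positive probability. Then almost surely every site fixates.
\end{lemma}

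\begin{proof}
By the ergodic theorem, almost surely the defects cut $\Z$ into finite intervals. Let $I$ be one of them. From some time on, all edges within $I$ are locked. By Lemmas~\ref{lem:lock} and \ref{lem:defect}(a), a site of $I$ can then be excited only by a higher neighbor in $I$. So $\max_Ih_t$ no longer changes, while each excitation raises a height by $1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(i)}]
Fix an edge and drop it from the notation. We have $W_0^r=D_0-2(D_0-r)^+$, where $D_0$ is the distance from $0$ to a uniform element of $\Z_\kappa$. Summing over $\Z_\kappa$ gives $\kappa\,\E(D_0-j)^+=\lfloor(\kappa-2j)^2/4\rfloor$ for $0\le j\le m$. Hence
\[
\kappa\,\E W^r_0=\Big\lfloor\frac{\kappa^2}{4}\Big\rfloor-2\Big\lfloor\frac{(\kappa-2r)^2}{4}\Big\rfloor\le\frac{\kappa^2}{4}-\frac{(\kappa-2r)^2-1}{2}<0,
\]
because the hypothesis gives $\kappa-2r\ge\kappa/\sqrt2+2$.

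Let $B_t$ be the event that $D_s>r$ for all $s\le t$. Then $W^r_t\ge-m\one_{B_t}$, so Lemma~\ref{lem:weight} gives
\[
m\,\P(B_t)\ge-\E W_t^r\ge-\E W_0^r>0\qquad\text{for all $t$}.
\]
Thus $B=\bigcap_tB_t$ has positive probability. Since $p_t\ge\P(B)$, the system does not cluster. On $B$ the edge is a defect, so Lemma~\ref{lem:fix} gives fixation.
\end{proof}

\section{The critical regime}\label{sec:crit}

In this section $r$ is as in Theorem~\ref{thm:main}(ii), so that $q=\lfloor(\kappa-1)/2\rfloor$. Either $r=m$, or the system is the CCA with $\kappa=2m$ and $r=m-1$, which we call the \emph{even CCA}. Let $F$ be the event that every site fixates.

\subsection{Absence of defects}

\begin{prop}\label{prop:nodefect}\leavevmode
\begin{description}
\item[(a)] If $r=m$, there is a constant $t_0$ such that, for every initial coloring, every edge is locked at time $t_0$.
\item[(b)] For the even CCA, $\P(F)=0$, and almost surely there are no defects.
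\end{description}
\end{prop}

\begin{proof}
(a) If $\kappa$ is odd, then $D_t\le m=q$ always, so an edge locks as soon as an endpoint fires, and $t_0=\kappa+1$ will do.

There remains the FCA with $\kappa=2m$. Suppose $\{x,y\}$ is a defect, and let $w$ be the other neighbor of $x$. By Lemma~\ref{lem:defect}(b), whenever one of $x,y$ fires, the other has color $m$. Let $x$ fire at time $s$, and let $y$ next fire at time $s'$. Since $y$ is held at color $m$ at time $s$, we have $s'\ge s+m+1$. As $x$ has only reached color $m$ at time $s'$, it was excited by $w$ in between. So \emph{in every cycle of $x$, both neighbors excite $x$, and $w$ does so strictly before $y$}. By \eqref{eq:tau}, $\tau_n(x)\to\infty$, so by Lemma~\ref{lem:tau} the edge $\{w,x\}$ never locks. The same argument applied to the defect $\{w,x\}$ shows that $y$ excites $x$ strictly before $w$ in every cycle. This contradicts Lemma~\ref{lem:once}.

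So no initial coloring has a defect. The sets of initial colorings for which $\{0,1\}$ is locked at time $t$ are open, increase with $t$, and cover the compact space $\Z_\kappa^\Z$. Hence one of them is the whole space.

(b) On $F$ the limiting colors of neighbors differ by $0$ or $m$, so they all have the same residue modulo $m$. This splits $F$ into $m\ge2$ translation invariant events. Each has probability $0$ or $1$, and rotating the colors shows that their probabilities are equal. So $\P(F)=0$, and Lemma~\ref{lem:fix} rules out defects.
\end{proof}

\subsection{The initial height profile}
Set $t_0=0$ for the even CCA. In all cases, every excitation from time $t_0$ on crosses a locked edge, by Proposition~\ref{prop:nodefect}(a) or Lemma~\ref{lem:defect}(a). So Lemma~\ref{lem:lock} gives $h_{t+1}(x)\le\max_{|y-x|\le1}h_t(y)$ for $t\ge t_0$. Since $h_{t_0}\le h_0+t_0$, it follows that
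\begin{equation}\label{eq:max}
\cE_t(0)\le t_0+\max_{|x|\le t}S_x,\qquad\text{where }S_x:=h_0(x)-h_0(0).
\end{equation}

\begin{lemma}\label{lem:walk}
We have $\E\cE_t(0)=o(t)$. If $r=m$, then $\E\cE_t(0)=O(\sqrt t)$, and there is $c>0$ such that $\P(|S_n|\ge c\sqrt n)\ge1/2$ for all large $n$.
\end{lemma}

\begin{proof}
Since there are no defects, the increment $g(x)=S_{x+1}-S_x$ is determined by the initial coloring in a translation covariant way. It is bounded. Indeed, if $r=m$, then $|g|\le q+t_0$. For the even CCA, $D_t=m$ on an edge until it locks, so the height difference is constant until the step at which it locks, and $|g|\le q+1$. Reflection about the midpoint of an edge changes the sign of its increment, so $\E g(x)=0$. By the ergodic theorem, $t^{-1}\max_{|x|\le t}S_x\to0$ almost surely. Bounded convergence and \eqref{eq:max} give the first assertion.

Now let $r=m$ and $L=2t_0+2$. The increment $g(x)$ can be read off from the history of its edge up to time $t_0$. So it depends only on $\phi_0$ in the \emph{window} $[x-t_0,x+1+t_0]$ of $L$ sites. Splitting the increments according to $x$ modulo $L$ writes $S$, on each half-line, as a sum of $L$ walks with bounded, centered, i.i.d.\ steps. Doob's inequality for each of these walks, together with \eqref{eq:max}, gives $\E\cE_t(0)=O(\sqrt t)$.

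For the last assertion, consider two words for $\phi_0$ on a block of $(\kappa+1)L$ sites,
\[
\text{the \emph{flat} word }\ 0^{(\kappa+1)L}\qquad\text{and the \emph{staircase} }\ 0^L\,1^L\,2^L\cdots(\kappa-1)^L\,0^L,
\]
where exponents denote repetition. We claim that replacing the flat word by the staircase, on a block in $[1,n]$, raises $S_n$ by exactly $\kappa$, whatever the other phases are.

A window containing a changed site lies inside the block and meets at most two runs of the staircase. So we may compute its increment as if $\phi_0$ were constant, or equal to $j$ on a left half-line and to $j+1$ on its complement. In the latter state only the site just left of the step can be excited, so the state keeps this form forever. Its lift with values $j$ and $j+1$ thus has increments in $\{0,1\}$ at all times, and these must be the increments of $h$. Hence, among the windows in question, $g=1$ at the $\kappa$ steps of the staircase and $g=0$ elsewhere, while $g=0$ for the flat word. This proves the claim.

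Place $\lfloor n/((\kappa+1)L)\rfloor$ disjoint blocks in $[1,n]$, and call a block \emph{good} if it carries one of the two words. For some $\alpha>0$, the number $K$ of good blocks is at least $\alpha n$ with probability tending to $1$. Condition on the set of good blocks and on $\phi_0$ outside them. Then $S_n$ is a constant plus $\kappa$ times a $\mathrm{Binomial}(K,1/2)$ variable, and so takes each value with probability at most $K^{-1/2}$. Therefore
\[
\P(|S_n|<c\sqrt n)\le\frac{2c\sqrt n+1}{\sqrt{\alpha n}}+o(1),
\]
and we take $c=\sqrt\alpha/5$.
\end{proof}

\subsection{Clustering, its rate, and fluctuation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(ii)}]
\emph{Clustering and the upper bound.} Let $e=\{0,1\}$. By Lemma~\ref{lem:weight} with $\rho=m$,
\[
p_t\le\E D_t(e)\le\E D_s(e)\le m\,p_s\qquad\text{for }s\le t.
\]
Suppose $e$ is locked at time $s$ and its endpoints have different colors. The higher endpoint fires during $[s,s+\kappa+1]$, and it remains higher until the lower one is excited. By Lemma~\ref{lem:lock}, the lower endpoint is excited during this interval. Thus
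\[
p_s\le\P(e\text{ is not locked at time }s)+2\sum_{u=s}^{s+\kappa+1}\E a_u(0).
\]
Summing over $s<t$, we obtain
\begin{equation}\label{eq:upper}
\frac{t\,p_t}{m}\le\sum_{s<t}\P(e\text{ is not locked at time }s)+2(\kappa+2)\,\E\cE_{t+\kappa+1}(0).
\end{equation}
By Proposition~\ref{prop:nodefect} and Lemma~\ref{lem:walk}, the right side is $o(t)$ in all cases, and $O(\sqrt t)$ if $r=m$. So the system clusters, and $p_t=O(t^{-1/2})$ if $r=m$.

\emph{The lower bound.} Let $r=m$ and $t\ge t_0$. At time $t$ the height changes by at most $q$ across an edge, and not at all if the colors agree. Also $h_t(n)-h_t(0)=S_n+\cE_t(n)-\cE_t(0)$. By Lemma~\ref{lem:walk}, there is a constant $C$ such that, for large $n$ and $t$,
\[
nq\,p_t\ge\E|h_t(n)-h_t(0)|\ge\E|S_n|-2\,\E\cE_t(0)\ge\frac c2\sqrt n-C\sqrt t.
\]
Take $n=At$, where $A$ is a fixed integer with $c\sqrt A/2\ge C+1$. Then $p_t\ge(Aq)^{-1}t^{-1/2}$.

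\emph{Fluctuation.} Almost surely every edge locks, so by Lemma~\ref{lem:lock} the excitation counts of neighbors stay a bounded distance apart. Hence if one site fixates, all do, and it suffices to show $\P(F)=0$. For the even CCA this is Proposition~\ref{prop:nodefect}(b). Let $r=m$ and suppose $\P(F)>0$, so that $\P(F)=1$ by ergodicity. The heights then converge. Their limit is constant in space, since a site with a higher neighbor would be excited again. So $S_n=\cE_\infty(0)-\cE_\infty(n)$, where both terms are finite and have a law not depending on $n$. This makes $(S_n)$ tight, contradicting Lemma~\ref{lem:walk}.
\end{proof}

\begin{remark}
For the critical systems with $r=m$, Lemma~\ref{lem:walk}, \eqref{eq:upper} and the lower bound on $p_t$ also give $\E\cE_t(0)=\Theta(\sqrt t)$; compare \cite[Thm.~2(i)]{ALS}. We do not treat the distributional limits in \cite[Thm.~2(ii)]{ALS}.
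\end{remark}

\section{The overcoupled regime}\label{sec:over}

\subsection{Overcoupled CCA}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iii)(a)}]
Almost surely some edge has initial colors $0$ and $r$. Since both $r$ and $\kappa-r$ lie in $[1,r]$, its endpoints excite each other. Their color difference is preserved, so they do this forever.

Suppose $x$ is excited at all large times, and let $y$ be a neighbor. At large times, $\xi_t(x)-\xi_t(y)$ increases by $1$ when $y$ is not excited and is unchanged otherwise. If it reaches $1$, then $x$ excites $y$ at every step from then on. So $y$ fails to be excited only finitely often. By induction every site is excited at all large times, and $\cE_t(x)/t\to1$ for every $x$.
\end{proof}

\subsection{$(\kappa+1)$-periodicity of the overcoupled FCA}
Now consider the FCA with $(\kappa+1)/2\le r\le\kappa-2$, which is the range in Theorem~\ref{thm:main}(iii)(b).

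\begin{lemma}[A pacemaker]\label{lem:seed}
If four consecutive sites $w,x,y,z$ have initial colors $0,0,r,r$, then $x$ fires exactly at the multiples of $\kappa+1$.
\end{lemma}

\begin{proof}
Let $b=\kappa+1-r$, so that $3\le b\le r$. The site $y$ is excited at time $0$. It is not excited at time $1$, when $x$ has color $1$ and $z$ has color $r$ or $r+1$. So $y$ first fires at time $b$. Before that time $z$ is excited at most once, so $z$ first fires at time $b-1$ or $b$.

Thus $\{w,x\}$ and $\{y,z\}$ each lock at the first firing of an endpoint, with $D\le1$. On each of these edges, the first firings of the two endpoints therefore have the same index $n$, and the later of them occurs at time $0$ and $b$, respectively. Count the firings of each site from $k=0$. By Lemma~\ref{lem:tau}, firing number $k$ of $x$ occurs no later than $k(\kappa+1)$, and firing number $k$ of $y$ occurs no later than $k(\kappa+1)+b$.

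We show by induction that both bounds are attained. Suppose they are for some $k$, and let $s=k(\kappa+1)$. When $y$ fires at time $s+b$, the color of $x$ lies in $[1,b]\subset[1,r]$, so $x$ is excited. The next firing of $x$ is therefore no earlier than $s+\kappa+1$, hence exactly then. This is $r$ steps after the firing of $y$, so $y$ has a color in $[1,r]$ and is excited in turn. The next firing of $y$ is therefore no earlier than $s+b+\kappa+1$, hence exactly then.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(iii)(b)}]
Almost surely the word $00rr$ occurs in $\xi_0$. By Lemma~\ref{lem:seed}, there is a site at which $\tau_n$ is constant in $n$.

For neighbors $x$ and $y$, the numbers of firings up to time $t$ differ by a bounded amount. This follows from Lemma~\ref{lem:lock} if the edge locks, and from Lemma~\ref{lem:defect}(b) if it does not. Since cycles have bounded length, $\tau_n(x)-\tau_n(y)$ is bounded. Hence the integer sequence $\tau_n(v)$ is bounded for every site $v$.

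We claim that it is also eventually monotone. If $v$ is an endpoint of a defect, then $v$ is excited in every cycle by Lemma~\ref{lem:defect}(b), so $\tau_n(v)$ is non-decreasing by \eqref{eq:tau}. Otherwise both edges at $v$ lock. By Lemma~\ref{lem:tau}, the two bounded sequences $\max\{\tau_n(v),\tau_n(v\pm1)\}$ are eventually non-increasing, so they equal constants $M^\pm$ for all large $n$. For such $n$, Lemma~\ref{lem:tau} and \eqref{eq:tau} give the following.
\begin{itemize}
\item If $M^+\ne M^-$, say $M^+>M^-$, then $\tau_n(v)\le M^-<M^+=\tau_n(v+1)$. So $v+1$ excites $v$ in every cycle, and $\tau_n(v)$ is non-decreasing.
\item If $M^+=M^-$, then either neighbor can excite $v$ in its $n$th cycle only at the single time $n(\kappa+1)+M^+$. So $\tau_n(v)$ is non-increasing.
\end{itemize}
This proves the claim, and so $\tau_n(v)$ is eventually constant.

Every site therefore eventually fires at intervals of exactly $\kappa+1$, with one excitation per cycle. This gives $\cE_t(v)/t\to1/(\kappa+1)$ and excludes the periods $\kappa$ and $\kappa+2$. Finally, the color of $v$ is determined by its last firing time and the later firing times of its neighbors. Hence $v$ is eventually $(\kappa+1)$-periodic.
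\end{proof}

\end{document}
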